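# Scaled Enflo type and Rademacher type: a proof by induction on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendel and Naor proved that a Banach space has Rademacher type $p$ if and only if it has scaled Enflo type $p$. We give a short, self-contained proof with better constants. The hard direction is an induction on the dimension of the discrete cube. Its inductive step uses only the triangle inequality, Bernoulli's inequality and one application of the definition of type. The same induction proves that Rademacher type implies Enflo type, with the optimal constant. In an independent final section we lower the upper constant in the Mendel–Naor theorem to $1/2$, the best value valid for all $p$.

## 1. Introduction

Throughout, $X$ is a real or complex Banach space and $1\le p\le2$. Finite sets carry the uniform probability measure, and $\|g\|_p=(\mathbb E\|g\|^p)^{1/p}$ for an $X$-valued function $g$. The letter $\varepsilon$ denotes a point of the cube $\{-1,1\}^n$.

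The *Rademacher type constant* $T_p(X)\in[0,\infty]$ is the least $T$ such that

$$
\Big\|\sum_{j=1}^n\varepsilon_jv_j\Big\|_p\le T\Big(\sum_{j=1}^n\|v_j\|^p\Big)^{1/p}
\qquad\text{for all } n \text{ and all } v_1,\dots,v_n\in X. \tag{1}
$$

The *scaled Enflo type constant* $\tau_p(X)$ is the infimum of those $\tau$ with the following property. For every $n$ there is an even $m=2h$ such that every $f:\mathbb Z_m^n\to X$ satisfies

$$
\|f(\cdot+h\mathbf 1)-f\|_p\le \tau m\Big(\sum_{j=1}^n\|f(\cdot+e_j)-f\|_p^p\Big)^{1/p}, \tag{2}
$$

where $\mathbf 1=(1,\dots,1)$. The definition in [MN] averages over the shifts $h\varepsilon$. This is the same condition, because $h=-h$ in $\mathbb Z_m$.

The main theorem of Mendel and Naor [MN] states that

$$
\frac1{2\pi}T_p(X)\le\tau_p(X)\le5\,T_p(X).
$$

We prove it in the following stronger form.

**Theorem 1.** *For every Banach space $X$ and every $p\in[1,2]$,*

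$$
\frac14\,T_p(X)\le\tau_p(X)\le\frac p2\,T_p(X).
$$

*Moreover, if $T_p(X)<\infty$, then (2) holds with $\tau=\frac p2T_p(X)$ for every $n$ and every even $m$.*

### Previous results

The difficulty lies in the upper bound. Mendel and Naor proved it with $m$ of order $n^{3-2/p}$, using estimates from their work on metric cotype. Giladi and Naor [GN] reduced the scale to $O(n^{2-1/p}\log n)$.

For $m=2$, inequality (2) is Enflo's type inequality with constant $2\tau$. As noted in [MN], Enflo type implies scaled Enflo type. Ivanisvili, van Handel and Volberg [IVV] solved Enflo's problem by proving his inequality with constant $\frac{\pi}{\sqrt2}T_p(X)$. Areshidze [A] gave a second proof, with constant $pT_p(X)$. Fang and Liu [FL] showed that the factor $p$ is optimal, and also recorded a condensed proof of Areshidze's bound.

These three arguments are the simplest earlier routes to the Mendel–Naor theorem that I know. In particular, the upper bound in Theorem 1 already follows from [A].

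### What is new

The main contribution is the proof of Lemma 2 below. The lemma is Areshidze's inequality, and it contains all the difficulty of the theorem. We prove it by a direct induction, with no smoothing operator, semigroup, martingale, Fourier expansion, auxiliary random variable or integral.

Section 2 is the complete proof of Theorem 1 and uses none of the cited results. Section 3 compares it with the earlier proofs. Section 4, which is not needed for Theorem 1, proves the bound $\tau_p(X)\le\frac12T_p(X)$. To my knowledge this bound is new for $p>1$.

## 2. Proof of Theorem 1

Let $\varepsilon^{(j)}$ be $\varepsilon$ with its $j$-th sign reversed, and put

$$D_jg(\varepsilon)=\tfrac12\big(g(\varepsilon)-g(\varepsilon^{(j)})\big).$$

**Lemma 2.** *Let $T=T_p(X)<\infty$. Every $g:\{-1,1\}^n\to X$ with mean zero satisfies*

$$
\|g\|_p\le pT\Big(\sum_{j=1}^n\|D_jg\|_p^p\Big)^{1/p}.
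$$

*Proof.* We use induction on $n$. For $n=0$ we have $g=0$. Let $n\ge1$ and put $w_j=\|D_jg\|_p^p$. If all the $w_j$ vanish, then $g$ is constant and hence zero. So we may rescale to have $\sum_jw_j=1$.

The means of $g$ on the two faces $\{\varepsilon_j=1\}$ and $\{\varepsilon_j=-1\}$ are opposite. Call them $a_j$ and $-a_j$. Then $a_j=\mathbb E[\varepsilon_jD_jg]$, so $\|a_j\|^p\le w_j$, and (1) gives

$$
\Big\|\sum_j\varepsilon_ja_j\Big\|_p\le T.
$$

The function $g-\varepsilon_ja_j$ has mean zero on each of these two faces, and it has the same differences $D_i$ as $g$ for $i\ne j$. Apply the induction hypothesis on each face and average the $p$-th powers. With Bernoulli's inequality $(1-w)^{1/p}\le1-w/p$, this gives

$$
\|g-\varepsilon_ja_j\|_p\le pT(1-w_j)^{1/p}\le pT-Tw_j .
$$

Finally, $ng=\sum_j\varepsilon_ja_j+\sum_j(g-\varepsilon_ja_j)$, so

$$
n\|g\|_p\le T+\sum_{j=1}^n(pT-Tw_j)=npT. \qquad\blacksquare
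$$

The two remaining steps are routine. The first is the passage from the cube to the torus noted in [MN]. The second is the test-function argument of [MN], with a tent function in place of a complex exponential.

### The upper bound

Assume $T=T_p(X)<\infty$. For any $g:\{-1,1\}^n\to X$ we have $\|g(\varepsilon)-g(-\varepsilon)\|_p\le2\|g-\mathbb Eg\|_p$. Lemma 2, applied to $g-\mathbb Eg$, therefore gives Enflo's inequality

$$
\mathbb E\|g(\varepsilon)-g(-\varepsilon)\|^p\le(pT)^p\sum_j\mathbb E\|g(\varepsilon)-g(\varepsilon^{(j)})\|^p. \tag{3}
$$

Let $m=2h$ and $f:\mathbb Z_m^n\to X$. For each $x\in\mathbb Z_m^n$, apply (3) to

$$g(\varepsilon)=f(y),\qquad y=x+h\sum_{j:\,\varepsilon_j=1}e_j .$$

Since $h=-h$ in $\mathbb Z_m$, we have $g(-\varepsilon)=f(y+h\mathbf 1)$ and $g(\varepsilon^{(j)})=f(y+he_j)$. For fixed $\varepsilon$, the point $y$ is uniform when $x$ is. Averaging over $x$ yields

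$$
\|f(\cdot+h\mathbf 1)-f\|_p^p\le(pT)^p\sum_j\|f(\cdot+he_j)-f\|_p^p\le(pTh)^p\sum_j\|f(\cdot+e_j)-f\|_p^p,
$$

where the last inequality splits $he_j$ into $h$ unit steps. This is (2) with $\tau=pT/2$.

### The lower bound

Assume $\tau_p(X)<\tau<\infty$. Given $v_1,\dots,v_n\in X$, choose $m=2h$ for which (2) holds. Define

$$\varphi(t)=\operatorname{dist}(t,m\mathbb Z)-\frac h2\qquad(t\in\mathbb Z_m).$$

Then $|\varphi(t+1)-\varphi(t)|=1$ and $\varphi(t+h)=-\varphi(t)$. Also

$$
\mathbb E|\varphi|=\frac1h\sum_{t=0}^{h-1}\Big|t-\frac h2\Big|\ge\frac h4,
$$

because the sum equals $h^2/4$ for even $h$ and $(h^2+1)/4$ for odd $h$.

Take $f(x)=\sum_j\varphi(x_j)v_j$. Since $f(x+h\mathbf 1)=-f(x)$, inequality (2) reads

$$
\|f\|_p\le\tau h\Big(\sum_j\|v_j\|^p\Big)^{1/p}.
$$

The variables $\varphi(x_j)$ are independent and symmetric. They therefore have the same joint law as $\varepsilon_j|\varphi(x_j)|$, with $\varepsilon$ independent of $x$. Jensen's inequality in $x$ gives

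$$
\|f\|_p\ge\frac h4\Big\|\sum_j\varepsilon_jv_j\Big\|_p .
$$

Hence $T_p(X)\le4\tau$. Letting $\tau\downarrow\tau_p(X)$ completes the proof of Theorem 1. $\blacksquare$

## 3. Comparison with earlier proofs

The proof in [MN] uses two families of smoothing operators and an approximation lemma. It also imports an identity and two error estimates from the theory of metric cotype.

The later routes go through (3), so they share the two routine steps above. They differ in how they prove the inequality on the cube. Each first builds a representation of $f-\mathbb Ef$ along a whole interpolation between $f$ and its mean, and then estimates every stage of it.

| Proof | Construction | Further steps |
|---|---|---|
| [IVV] | The heat semigroup, represented by biased random signs | A gradient formula for the heat kernel, integration in time, and symmetrization |
| [A] | A martingale for each ordering of the coordinates | A conditional type estimate for each set of revealed coordinates, counting over permutations and subsets, and comparison of a sum with an integral |
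| [FL, §1] | An integral identity with Bernoulli selectors and auxiliary signs | Verification on Walsh characters, a change of variables, and integration of a singular weight |
| Lemma 2 | The $n$ face means $a_j$ | Bernoulli's inequality |

In Lemma 2 the only decomposition is $g=\varepsilon_ja_j+(g-\varepsilon_ja_j)$, and type is applied to $n$ fixed vectors, exactly as in its definition.

The induction closes because all $n$ coordinates are used at once. Restricting to the faces in direction $j$ saves $Tw_j$ from the target bound $pT$, and these savings total $T$. The linear terms left over form a single Rademacher sum, which costs at most $T$.

The argument has two connections to earlier work. First, conditioning on one coordinate and averaging over the choice of that coordinate is a familiar way to prove scalar spectral gap inequalities; see Lu and Yau [LY] and Carlen, Carvalho and Loss [CCL]. Second, expanding our recursion completely would reveal the coordinates in every order and recover the decomposition of [A], which explains why the constants agree. The simplification is that this decomposition never has to be constructed or estimated. After one step the remainder is the same problem on a face, and the constant $pT$ reproduces itself.

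## 4. A complement: the constant $1/2$

By [FL], the factor $p/2$ in Theorem 1 cannot be improved at the scale $m=2$. The definition of $\tau_p$ allows large $m$, however, and then the factor $p$ disappears. The following argument is independent of Section 2. It follows the smoothing and approximation scheme of [MN, GN], but smooths by a random walk. The approximation step is a variance estimate in the spirit of Chernoff's $\sqrt n$ lemma [C].

**Theorem 3.** *If $T_p(X)<\infty$, then for every $n$ and every even $m$, inequality (2) holds with*

$$
\tau=\frac12T_p(X)+\frac{n^{1-1/p}}{\sqrt{2m}} .
$$

*Consequently $\tau_p(X)\le\frac12T_p(X)$. Equality holds when $p=1$.*

*Proof.* Let $m=2h$ and $f:\mathbb Z_m^n\to X$. For $z\in\mathbb Z^n$ write $S^zf=f(\cdot+z)$, and put $\Delta_j=S^{e_j}-I$ and $d_j=\|\Delta_jf\|_p$. The triangle inequality along a lattice path gives

$$
\|S^yf-S^zf\|_p\le\sum_j|y_j-z_j|\,d_j. \tag{4}
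$$

For $A\subseteq\{1,\dots,n\}$ let

$$P_A=I+\frac1n\sum_{j\in A}\Delta_j .$$

This operator averages over one step of a random walk: choose $j\in\{1,\dots,n\}$ uniformly, move by $e_j$ if $j\in A$, and otherwise stay put. As averages of translations, the $P_A$ are commuting contractions for $\|\cdot\|_p$.

In $N=nh$ steps, the number $B_j$ of times that $j$ is chosen is binomial, with mean $h$ and variance at most $h$. Thus $\mathbb E|B_j-h|\le\sqrt h$. The total displacement is $\sum_{j\in A}B_je_j$, so (4) gives

$$
\|P_A^Nf-S^{h\mathbf 1_A}f\|_p\le\sqrt h\sum_{j\in A}d_j. \tag{5}
$$

Given $\varepsilon$, put $A=\{j:\varepsilon_j=1\}$, $P=P_A$ and $Q=P_{A^c}$. Then

$$
P-Q=\frac1n\sum_j\varepsilon_j\Delta_j,\qquad P^N-Q^N=\sum_{k=0}^{N-1}P^kQ^{N-1-k}(P-Q).
$$

Hence $\|P^Nf-Q^Nf\|_p\le h\|\sum_j\varepsilon_j\Delta_jf\|_p$. Using (5) for both $A$ and $A^c$, we obtain, for each fixed $\varepsilon$,

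$$
\|S^{h\mathbf 1}f-f\|_p=\|S^{h\mathbf 1_A}f-S^{h\mathbf 1_{A^c}}f\|_p\le h\Big\|\sum_j\varepsilon_j\Delta_jf\Big\|_p+\sqrt h\sum_jd_j .
$$

Take the $L_p$ norm in $\varepsilon$. Apply (1) at each point of $\mathbb Z_m^n$ to the first term, and Hölder's inequality to the second. This gives

$$
\|S^{h\mathbf 1}f-f\|_p\le\big(hT_p(X)+\sqrt h\,n^{1-1/p}\big)\Big(\sum_jd_j^p\Big)^{1/p},
$$

which is the first assertion. Choosing $m$ large for each $n$ gives $\tau_p(X)\le\frac12T_p(X)$.

Finally, let $p=1$ and $X\ne\{0\}$, so that $T_1(X)=1$. Take $n=1$, and let $f$ equal a fixed unit vector on $\{0,\dots,h-1\}$ and zero elsewhere. For every even $m$, inequality (2) then reads $1\le\tau m\cdot\frac2m$. Hence $\tau_1(X)\ge\frac12$. $\blacksquare$
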